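\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wind}{wind}

\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\textbf{Almost Every Pair of Lattices Has a Double Tile}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which pairs of lattices tile the plane with one and the same topological disk? The natural necessary condition is that their covolumes agree. We show that this condition is almost always sufficient: for every lattice $A$ and almost every $g \in \SL_2(\R)$, some Jordan domain tiles with both $A$ and $gA$. We begin with a discrete version, which has no exceptions. Any two sublattices of the same index in the hexagonal lattice tile with a common polyhex. This polyhex is found by minimising a moment of inertia. The disks are limits of curves assembled from the solutions of infinitely many similar minimisation problems.
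\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A \emph{disk} is a closed Jordan domain whose boundary has measure zero. A disk $T$ \emph{tiles} with a lattice $A$ when the translates $T + a$, $a \in A$, cover the plane and have disjoint interiors. Following Beluhov \cite{B}, we call $T$ a \emph{double tile} when it tiles with two different lattices.

Beluhov describes all polygonal double tiles which have four neighbours in both tilings. He leaves open what happens with six neighbours, and what happens with curved boundaries. We allow both, and we look at the problem from the side of the lattices. Which pairs of lattices have a double tile?

Both covolumes must equal the area of the tile. One would expect many further restrictions, because the boundary of the tile must fit against itself in two different ways. Indeed, all tiles in Beluhov's description have commensurable lattices. Up to linear maps, they account for only countably many pairs.

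Our first result is that in the hexagonal grid there are no further restrictions. Any two sublattices of the same index tile with a common disk made out of cells. Our main result is that almost every pair of lattices of the same covolume tiles with a common disk.

Both results come from optimisation. Among all common fundamental domains made out of cells, take one with the least moment of inertia. Its translates solve a family of linear programs. A dimension count then shows that its tilings have as few triple points as possible, and this forces it to be a disk.

For a general pair we work with a lattice in $\R^4$, which projects onto the sum of the two given lattices. A similar optimisation produces a surface of genus two which links any two good rational approximations of this projection. The main estimate says that such a surface has no long tentacles, however far apart the two approximations are. Each surface tells us how to refine a closed curve, and infinitely many refinements give the boundary of the tile.

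\subsection{Structure of the Paper}

Section \ref{init} sets up notation and proves the dimension count. Section \ref{hex} applies it to polyhexes, in Theorem \ref{ht}. This is the simplest instance of the method.

Section \ref{link} constructs the linking surfaces, and Section \ref{size} proves the estimate for them. In Section \ref{disk}, we state the main result as Theorem \ref{mt} and prove it. Section \ref{further} records what remains open.

\subsection{Survey of Earlier Literature}

Beauquier and Nivat \cite{BN} characterised the polyominoes which tile by translation. Double tiles with four neighbours were studied by Blondin Mass\'e, Garon and Labb\'e \cite{BGL}, and the polygonal ones were classified in \cite{B}. The latter paper also sketches fractal limits of such tiles and observes that these need not be disks.

Without any topological requirement, common fundamental domains are well understood. Kolountzakis \cite{K} constructed measurable ones when the sum of the dual lattices is direct, and Han and Wang \cite{HW} did so for any two lattices of equal covolume. Grepstad and Kolountzakis \cite{GK} showed that the domain can be taken bounded, and Spyridakis \cite{Sp} gave another proof. These theorems do not provide a disk. At the other extreme, Burgiel and Oussa \cite{BO} characterised the pairs with a common fundamental parallelepiped. To our knowledge, it was not known that the pairs with a common disk form a set of positive measure.

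Several of our tools are borrowed. Deformations, and the use of winding numbers to verify a tiling, are as in \cite{B}. Alternating cycles appear in a construction of Mebane for Gaussian lattices which is reported there. The optimality criterion in Section \ref{opt} is the usual duality for circulations; compare \cite{BHN}. Twisting along the cylinders of a square-tiled surface goes back to Thurston \cite{T}, and building tile boundaries by repeated substitution to Dekking \cite{De}. Reading rational approximations off a diagonal flow is Dani's correspondence \cite{Da}.

\section{Honeycombs and Circulations} \label{init}

Section \ref{comb} introduces our notation, and Section \ref{theta} contains the dimension count. Throughout the paper, the constants implied by $O(\cdot)$ are absolute.

\subsection{The Honeycomb} \label{comb}

Our plane is $E = \{t \in \R^3 : t_1 + t_2 + t_3 = 0\}$, and $\Lambda = E \cap \Z^3$ is the hexagonal lattice. Let $\be_i$ be the orthogonal projection of the $i$-th basis vector onto $E$, so that $t \cdot \be_i = t_i$. Put $\bd_i = \be_{i + 1} - \be_{i - 1}$, with indices modulo $3$.

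The Voronoi hexagons of $\Lambda$ are the \emph{cells}, and we identify each cell with its centre. Their boundaries form the \emph{honeycomb} $\cH$. An edge of \emph{type} $i$ is a translate of the segment from $0$ to $\be_i$. We orient it in this direction, and we call its initial vertex black and its final vertex white.

A \emph{circulation} on an oriented graph is a function on the edges whose inflow and outflow agree at each vertex. An edge $e$ of type $i$ separates two cells $p$ and $p + \bd_i$. For a function $H$ on the cells, put $\partial H(e) = H(p + \bd_i) - H(p)$. The functions $\partial H$ are exactly the circulations on $\cH$. For a function $f$ on the vertices, let $\nabla f(e)$ be its increment along $e$. Notice that a function of an edge which depends only on its type is of the form $\nabla f$.

A \emph{theta graph} consists of three internally disjoint paths between two vertices. Let $\Pi$ be a sublattice of finite index in $\Lambda$. A \emph{net} with period lattice $\Pi$ is the preimage in $\cH$ of a theta graph in $\cH/\Pi$ whose complement in the torus $E/\Pi$ is an open disk. So a net is topologically a honeycomb. Its \emph{arcs} are the lifts of the three paths, and its \emph{zigzags} are the lifts of the three cycles. The zigzags form three families, and two zigzags from different families meet in exactly one arc.

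\subsection{Three Optima Make a Theta Graph} \label{theta}

We need a way to break ties which commutes with translations. Choose linear coordinates on $E$ and list the monomials in order of nondecreasing degree. For distinct finitely supported measures, write $\mu \succ \mu'$ when the first nonzero moment of $\mu - \mu'$ is positive. This is a total order, and it respects positive linear combinations. It is invariant under translations, since a translation changes each moment by a combination of moments of lower degree.

Let $\Gamma$ be a finite oriented graph without isolated vertices. Let $J_0$, $J_1$, $J_2$ be functions on its edges whose differences are circulations. Suppose that on every edge they take exactly two values, which differ by $1$. Let $\cP$ be the polytope of all functions $J$ such that $J - J_0$ is a circulation and $J$ lies between these two values on every edge. By total unimodularity, $J - J_0$ is integral at each vertex $J$ of $\cP$.

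\begin{lemma} \label{tl}
Let $s$ and $\mu$ be affine maps from $\cP$ to $E$ and to the finitely supported measures on $E$, respectively. Suppose that the points $s(J_i)$ are affinely independent. Suppose also that each vertex $J \notin \{J_0, J_1, J_2\}$ of $\cP$ satisfies $s(J) = s(J_i)$ and $\mu(J) \succ \mu(J_i)$ for some $i$. Then $\Gamma$ is a theta graph.
\end{lemma}

\begin{proof}
The point $b = (J_0 + J_1 + J_2)/3$ satisfies all defining inequalities strictly. So the dimension of $\cP$ is the cycle rank of $\Gamma$, and $b$ is a convex combination of all vertices of $\cP$ with positive weights. Applying $s$, we see that the vertices over each $s(J_i)$ have total weight $1/3$. If there were a fourth vertex, applying $\mu$ would give $\mu(b) \succ \mu(b)$. Hence $\cP$ is a triangle.

Thus $\Gamma$ has cycle rank two. Every edge lies on a cycle, because some $J_i - J_j$ is nonzero on it. So $\Gamma$ is a theta graph or a union of two edge-disjoint cycles. In the second case, $\cP$ would be a parallelogram.
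\end{proof}

\section{Polyhexes} \label{hex}

We state the discrete theorem in Section \ref{sh}, choose the tile in Section \ref{inertia}, and show that it is a disk in Section \ref{holes}.

\subsection{Statement of the Discrete Theorem} \label{sh}

A \emph{polyhex} is a union of cells which is a disk.

\begin{theorem} \label{ht}
Let $A$ and $B$ be sublattices of $\Lambda$ of the same finite index. Then some polyhex tiles with both $A$ and $B$.
\end{theorem}

The analogue for polyominoes is false. For example, no domino tiles with both $2\Z \times \Z$ and $\Z \times 2\Z$.

It suffices to treat the case $A + B = \Lambda$. Indeed, by the Hermite normal form, some parallelogram of cells tiles with $A + B$. All vertices of this tiling are trivalent, so it is equivariantly homeomorphic to the tiling by cells. We can solve the problem with these tiles in the role of cells, and the result is still a polyhex. This is a deformation in the sense of \cite{B}.

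\subsection{The Least Moment of Inertia} \label{inertia}

Suppose that $A + B = \Lambda$, and let $n$ be the common index. Then $A \cap B$ has index $n^2$ and contains $n\Lambda$. So it equals $n\Lambda$.

Form the bipartite graph on $\Lambda/A$ and $\Lambda/B$ with one edge from $t + A$ to $t + B$ for each $t \in \Lambda$. Any two vertices on opposite sides are adjacent. The perfect matchings of this graph are the sets of cells which tile with both lattices, and we call them \emph{transversals}. The sum of a transversal is determined modulo $A$ and modulo $B$. Hence, the centroids of the transversals form one coset of $\Lambda$.

Let $I(T)$ be the moment of inertia of a transversal $T$ about its centroid $s(T)$. For each $\xi \in E$,
\[\sum_{t \in T} |t - \xi|^2 = I(T) + n|s(T) - \xi|^2. \tag{\textbf{M}}\]
Fix a centroid. Among the transversals with this centroid which minimise $I$, let $T$ be the one with the least counting measure.

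Let $P$ be a vertex of $\cH$, let $h_0$, $h_1$, $h_2$ be the cells at $P$, and put $T_i = T - h_i$. Let $\Gamma$ consist of the edges which belong to one or two of the $T_i$. These are the $t$ such that $t + P$ lies on the boundary of $T$.

We apply Lemma \ref{tl} to the indicators of the $T_i$, with $s$ the centroid and $\mu$ the counting measure. Let $\xi$ be the centre of the triangle formed by the $s(T_i)$. Each $T_i$ minimises the linear cost (\textbf{M}). The vertices of $\cP$, completed by the edges common to all $T_i$, are transversals. Since an interior point of $\cP$ has minimal cost, so do all of them. Thus each vertex minimises $I$ and has centroid $s(T_i)$ for some $i$. The hypotheses of the lemma follow from our choice of $T$, and so $\Gamma$ is a theta graph.

At a trivalent vertex of $\Gamma$, each edge belongs to exactly one $T_i$. At any other vertex, one edge belongs to one $T_i$ and the other edge belongs to two. So the three paths of $\Gamma$ have odd length, and exactly one trivalent vertex lies in $\Lambda/A$.

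\subsection{Ruling Out Holes} \label{holes}

The coset $t + A$ is trivalent in $\Gamma$ exactly when three different tiles of $T + A$ meet at $t + P$. We can take $P$ of either colour. So the tile boundaries form a graph in $E/A$ with exactly two trivalent vertices.

The tiles are bounded, so this graph meets every noncontractible closed curve. Therefore one of its components lifts to a net. A face $F$ of this net is a polyhex of $n$ cells which tiles with $A$. No other tile boundary touches the net. So the cells along the inside of the boundary of $F$ all belong to one tile, which we may take to be $T$. Then the boundary of $F$ is a component of the boundary of $T$.

Modulo $A$, this component accounts for both sides of every edge of the net. Every other boundary component of $T$ therefore lies strictly inside a face of the net, and encloses fewer than $n$ cells. This singles out $F$ without reference to $A$. The same argument applies to $B$, so $F$ tiles with $B$ as well.

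Finally, construct the graph $\Gamma$ for the transversal $F$. It is a subgraph of the one for $T$, and it carries two independent circulations. So the two graphs coincide, and $T$ has no other boundary components. Hence $T = F$, and Theorem \ref{ht} is proved.

\section{Links} \label{link}

We now construct the surfaces which will refine our curves. Section \ref{frame} gives the definitions, Section \ref{opt} sets up the optimisation, and Section \ref{surf} reads a surface off its solution.

\subsection{Frames} \label{frame}

Equip $\R^4 = E \times E$ with the symplectic form $\omega((x, y), (x', y')) = x \cdot y' - y \cdot x'$. Let $\cL$ be a \emph{symplectic lattice}, meaning the integer span of a symplectic basis.

A \emph{frame} is a triple $u = (u_1, u_2, u_3)$ in $\cL$ with sum zero, which spans a primitive isotropic sublattice $U$ of rank two. Put
\[[z]_u = (\omega(z, u_1), \omega(z, u_2), \omega(z, u_3)) \in E.\]
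This maps $\cL$ onto $\Lambda$, with kernel $U$. We call $z \in \cL$ a $u$-\emph{unit} when $[z]_u$ is one of the $\pm\bd_i$. The \emph{coefficients} of a vector $\theta_1u_1 + \theta_2u_2$ are the pair $(\theta_1, \theta_2)$.

Let $v$ be a second frame, with span $V$, such that $\R^4 = \R U \oplus \R V$. Then
\[p = [z]_u, \qquad q = [z]_v\]
are coordinates on $\R^4$. In these coordinates, a \emph{link} between $u$ and $v$ is a connected $\cL$-invariant surface $\Sigma \subseteq \cH \times \cH$ with the following properties.

First, the fibre of $\Sigma$ over each vertex in the $p$-plane is a net with period lattice $[U]_v$. Over an edge $e$ of type $i$ in the $p$-plane, $\Sigma$ is the union of the sets $e \times W$, where $W$ runs through the zigzags with period $[u_i]_v$ of the net at either end of $e$. We call these sets the $u$-\emph{strips} of type $i$. Second, the same holds with $(u, p)$ and $(v, q)$ exchanged. Third, $\Sigma/\cL$ is a closed oriented surface of genus two, and the covering identifies its first homology with $\cL$ and its intersection form with $\omega$.

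We also need a Diophantine condition. Call $\theta \in \R^2$ \emph{good} when, for every $0 < \delta \le 1$, the multiples $j\theta$ with $1 \le j \le K\delta^{-3}$ are $\delta$-dense modulo $\Z^2$. For almost every $\theta$, the discrepancy of the first $m$ multiples is at most $m^{-1 + o(1)}$; see \cite{Sc}. So almost every $\theta$ is good for some $K$. We fix $K$ once and for all so that the good points have measure greater than $1/2$ in $\R^2/\Z^2$.

\begin{proposition} \label{lp}
There are absolute constants $\eta_0 > 0$ and $N_0$ with the following property. Let $u$ and $v$ be frames and let $N \ge N_0$. Suppose that:

\emph{(i)} $|\omega(u_i, v_j)/N - \be_i \cdot \be_j| \le \eta_0$ for all $i$ and $j$.

\emph{(ii)} The $\R U$-component of some $u$-unit has coefficients within $1/N$ of a good point. So does the $\R V$-component of some $v$-unit.

Then there is a link between $u$ and $v$ in which all arcs of all nets have diameter $O(N)$.
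\end{proposition}

The proof takes up the rest of this section and all of Section \ref{size}.

\subsection{Optimal Heights} \label{opt}

Write $(p_z, q_z)$ for the coordinates of $z$. Define $\beta(p, q) = \omega((p, 0), (0, q))$. Since $U$ and $V$ are isotropic,
\[\omega(z, z') = \beta(p_z, q_{z'}) - \beta(p_{z'}, q_z), \qquad \beta(p, [u_i]_v) = p_i, \qquad \beta([v_j]_u, q) = -q_j. \tag{\textbf{B}}\]
By (i), we have $[u_i]_v = N(\be_i + O(\eta_0))$ and $[v_j]_u = -N(\be_j + O(\eta_0))$. So $N\beta$ is within $O(\eta_0)$ of the inner product. Put $\Pi = [V]_u$, and let $n$ be its index in $\Lambda$.

The group $\cL$ acts on real functions on $\Lambda$, taken modulo constants, by
\[(zH)(p) = H(p - p_z) + \beta(p, q_z).\]
Call two functions \emph{congruent} when their difference is constant modulo $1$. We claim that some $\Pi$-periodic function $S$ is congruent to $zS$ for all $z \in \cL$.

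Choose an isotropic complement $\{(p, \sigma p) : p \in \Lambda\}$ to $U$ in $\cL$. The form $\beta(p, \sigma p')$ is symmetric, so the function $\frac{1}{2}\beta(p, \sigma p)$ is fixed by this complement. By (\textbf{B}), its congruence class is fixed by $U$, and hence by all of $\cL$. In particular, translation by $h \in \Pi$ changes it by a constant modulo $1$, and this constant is additive in $h$. After subtracting a suitable linear function, it becomes $\Pi$-periodic modulo $1$. Altering its values by integers now gives $S$.

A \emph{height} is a function $H$ congruent to $S$ such that $\partial H$ is $\Pi$-periodic. The functions $\partial H$ form one coset of the integer circulations on $\cH/\Pi$. Every height has the form
\[H = \beta(\cdot, q) + \eps,\]
where $\eps$ is $\Pi$-periodic. We fix the additive constant by giving $\eps$ mean zero, and we call $q$ the \emph{slope}. Comparing with $S$, we get $\beta(\Pi, q) \subseteq \Z$, and so $q \in \Lambda$. The action of $z$ translates $\eps$ by $p_z$ and adds $q_z$ to the slope.

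For $\xi \in E$, define the energy of $H$ by
\[\mathcal{E}_\xi(H) = \sum_{e \in \cH/\Pi} \partial(H - \beta(\cdot, \xi))(e)^2 = \sum_{e \in \cH/\Pi} \partial\eps(e)^2 + n\|q - \xi\|^2,\]
where $\|\xi\|^2 = \sum_i \beta(\bd_i, \xi)^2$. The least value of the last sum over the heights of a given slope does not depend on that slope. So the slopes of the minimisers of $\mathcal{E}_\xi$ are the points of $\Lambda$ nearest to $\xi$ in the norm $\|\cdot\|$. For small $\eta_0$, the Voronoi diagram of $\Lambda$ in this norm is a slightly distorted copy of $\cH$. Let $\xi_Q$ be its vertex which corresponds to the vertex $Q$ of $\cH$.

The values of $\partial H$ at a black vertex form a point of $E$. Let $\mu(H)$ be the counting measure of these points, over the black vertices of $\cH/\Pi$. The action of $z$ translates $\mu(H)$. Moreover, $\mu(H)$ determines $H$. Indeed, the point at a given black vertex is fixed modulo $\Lambda$, and moving the vertex by $p_z$ changes its class by $(\beta(\bd_i, q_z))_i$. By (\textbf{B}), this triple is integral only if $q_z \in [U]_v$, in which case $p_z \in \Pi$.

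Among the minimisers of $\mathcal{E}_0$, let $H_0$ be the one with the least $\mu$. Put
\[H_q = zH_0 = \beta(\cdot, q) + \eps_q,\]
where $z \in \cL$ is any element with $q_z = q$. Then $\eps_{q + q_z}(p + p_z) = \eps_q(p)$ for all $z \in \cL$.

Let $t \mapsto t^\perp$ be the linear map with $\be_i^\perp = \bd_i$. It is a quarter turn followed by a dilation. Put $\lambda_Q(t) = \beta(t^\perp, \xi_Q)$, so that $\nabla\lambda_Q = \partial\beta(\cdot, \xi_Q)$.

\begin{lemma} \label{cert}
For each vertex $Q$ there is a function $g_Q = \lambda_Q + f_Q$ on the vertices of $\cH$, with $f_Q$ being $\Pi$-periodic, such that a height $H$ minimises $\mathcal{E}_{\xi_Q}$ if and only if
\[|\partial H - \nabla g_Q| \le 1/2 \quad \text{on all edges}. \tag{\textbf{C}}\]
\end{lemma}

\begin{proof}
Let $w = \partial H - \nabla\lambda_Q$ for one minimiser $H$. Give each edge of $\cH/\Pi$ the length $1/2 + w$ forwards and $1/2 - w$ backwards. Adding a unit flow along a cycle changes the energy by twice the length of that cycle. So there are no negative cycles, and shortest distances give an $f_Q$ with $|w - \nabla f_Q| \le 1/2$.

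Circulations are orthogonal to gradients. Hence $\mathcal{E}_{\xi_Q}$ differs by a constant from $\sum (\partial H - \nabla g_Q)^2$. Our minimiser makes every term of this sum as small as its class modulo $1$ allows. So the minimisers are exactly the heights which do the same.
\end{proof}

\subsection{The Surface} \label{surf}

Let $q$, $q'$, $q''$ be the cells at $Q$. Let $\Gamma_Q$ consist of the edges on which $\partial H_q$, $\partial H_{q'}$, $\partial H_{q''}$ are not all equal. All three heights satisfy (\textbf{C}), so on such an edge they take two values which differ by $1$.

We apply Lemma \ref{tl} to $\Gamma_Q/\Pi$, with $s$ the slope. The vertices of $\cP$, extended by the common values off $\Gamma_Q$, satisfy (\textbf{C}). So they are minimisers, with slopes among $q$, $q'$, $q''$. At each black vertex they take at most three affinely independent triples of values, so $\mu$ extends affinely to $\cP$. The remaining hypothesis follows from our choice of $H_0$.

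Thus $\Gamma_Q/\Pi$ is a theta graph. Its three cycles carry the three circulations $\partial(H_{q'} - H_q)$, $\partial(H_{q''} - H_{q'})$, $\partial(H_q - H_{q''})$. Their homology classes have rank two, so $\Gamma_Q$ is a net. If $q' = q + \bd_j$, then $H_{q'} - H_q$ has linear part $\beta(\cdot, \bd_j)$. By (\textbf{B}), the corresponding zigzags have period $[v_j]_u$.

For edges $e$ in the $p$-plane and $e'$ in the $q$-plane, consider the mixed difference of $H_q(p)$ across $e$ and $e'$. It is $0$ or $\pm 1$. Let $\Sigma$ be the union of the squares $e \times e'$ where it is nonzero.

\begin{lemma} \label{sl}
The set $\Sigma$ is a link.
\end{lemma}

\begin{proof}
The set is $\cL$-invariant, its fibre over $Q$ is $\Gamma_Q$, and its $v$-strips are as required. So it is a connected surface. Six squares meet at each trivalent vertex of a net $\Gamma_Q$, and four meet at every other vertex. The mixed differences form a $2$-cycle, which orients $\Sigma/\cL$. There are four vertices with six squares in $\Sigma/\cL$, so its Euler characteristic is $-2$.

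Now consider the fibre over a vertex $P$ of the $p$-plane. On each of its faces, the triple of values of $\partial H_q$ at $P$ is independent of $q$. This triple is $(\beta(\bd_i, q))_i$ plus a periodic function of $q$, so the faces are bounded. Modulo $[U]_v$, the fibre therefore has a component which carries all the homology of the torus. Such a component has at least two trivalent vertices. There are two colours of $P$, and only four trivalent vertices in all. So each fibre is a net, possibly together with some closed curves disjoint from it.

Over each edge of the $p$-plane, $\Sigma$ is a product. A closed curve in one fibre can continue only into closed curves in the adjacent fibres, since an invariant nonzero $\{0, \pm 1\}$-circulation on a net is carried by a family of zigzags. Closed curves would thus form a separate component of $\Sigma$, and so there are none. As before, (\textbf{B}) shows that the zigzags over an edge of type $i$ have period $[u_i]_v$.

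Since $\Sigma$ is connected, $H_1(\Sigma/\cL) \to \cL$ is onto, and hence an isomorphism. The $u$-strips descend to three cylinders with disjoint cores of classes $u_i$. A class $z$ meets the $i$-th core algebraically $\pm\omega(z, u_i)$ times. The three signs agree because $\sum u_i = 0$, and we orient the surface so that they are positive. Both $\omega$ and the intersection form vanish on $V \times V$. Since $U + V$ has finite index, the two forms coincide.
\end{proof}

\section{The Size of the Arcs} \label{size}

On a face of any net of the link, three differences of $H_q(p) = \beta(p, q) + \eps_q(p)$ are constant. If all first differences of $\eps_q(p)$, in both variables, are $O(1)$, then every face has diameter $O(N)$. So this bound will finish the proof of Proposition \ref{lp}. Section \ref{bound} proves it for the variable $p$, and Section \ref{recip} transfers the argument to $q$.

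\subsection{A Bound for Optimal Circulations} \label{bound}

\begin{lemma} \label{bl}
Let $N$ be sufficiently large and let $c_1, c_2, c_3 \in [1/2, 2]$. Let $w = \partial\eps$. Suppose that $\eps$ and $\nabla f$ are periodic under a lattice generated by two vectors of length at most $N$, and that:

\emph{(a)} $|w - \nabla f/c_i| \le 1/2$ on all edges of type $i$.

\emph{(b)} For all $t \in E$ and $N^{-1/5} \le \delta \le 1$, there are $h \in \Lambda$ and $s \in E$ with $|h| = O(\delta^{-3})$ and $|s - t| = O(\delta)$, such that $w(e + h) - w(e) + s_i \in \Z$ for all edges $e$ of type $i$.

Then $w = O(1)$.
\end{lemma}

\begin{proof}
Put $D = 2 + \max|w|$, $\varphi = \nabla f/c_i$, and $\rho = w - \varphi$. We group the edges by their black vertices, so that functions on edges become $\R^3$-valued functions on a coset of $\Lambda$. We give $\R^3$ the inner product with weights $c_i$. Let $\rho^E$ be the pointwise orthogonal projection of $\rho$ onto $E$.

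First we show that $\rho^E$ has small averages. Take $h$ and $s$ as in (b), and put $w'(e) = w(e + h)$. The function $m = w' - w + s$ is integral and $|\rho| \le 1/2$. So on each edge
\[0 \le m^2 + 2m\rho = s^2 + 2s\rho + (w'^2 - w^2) + 2s(w' - w) - 2(w' - w)\varphi.\]
Suppose that $s = O(1)$. Multiply by $c_i$ and average over an $R \times R$ box. The third and fourth terms telescope, and contribute $O(D^2|h|/R)$. The last term becomes $-2\,\partial\psi\,\nabla f$, where $\psi = \eps(\cdot + h) - \eps = O(D|h|)$. Since $\nabla f$ sums to zero around each cell, only $O(R)$ boundary terms survive summation by parts. So this term contributes $O(D^2|h|/R)$ as well. Writing $\bar\rho$ for the average of $\rho^E$ over the box, we get
\[|s|^2 + 2\langle s, \bar\rho \rangle \ge -O(D^2\delta^{-3}/R).\]
Choose $t$ opposite to $\bar\rho$, with length a large constant multiple of $\delta$. It follows that, for every box,
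\[|\bar\rho| = O(\delta + D^2\delta^{-4}/R). \tag{\textbf{A}}\]

Next we recover $w$ from $\rho^E$. At the frequency $\zeta$, the symbol of $\partial$ is the vector with coordinates $\exp(-\mathrm{i}\zeta \cdot \be_{k - 1}) - \exp(-\mathrm{i}\zeta \cdot \be_{k + 1})$. It lies in $E \otimes \mathbb{C}$. On the dual torus it vanishes only at $0$, near which its length is comparable to $|\zeta|$. For $\zeta \neq 0$, the Fourier coefficient of $w$ is parallel to the symbol, and that of $\varphi$ is orthogonal to it. So the coefficient of $w$ is the orthogonal projection of the coefficient of $\rho^E$ onto the line of the symbol.

This projection is a smooth multiplier away from $0$, and its derivatives of order $\ell \le 4$ are $O(|\zeta|^{-\ell})$. The function $w$ has mean zero, and its nonzero frequencies have length at least a constant times $1/N$. A smooth dyadic partition of the multiplier therefore gives
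\[w = \sum_{0 \le j \le \log_2 N + O(1)} k_j * \rho^E,\]
where, by integration by parts, $k_j$ has $\ell^1$-norm $O(1)$ and its first differences have $\ell^1$-norm $O(2^{-j})$.

Each term is $O(1)$. Replacing $\rho^E$ with its averages over $R \times R$ boxes changes the $j$-th term by $O(2^{-j}R)$. We apply (\textbf{A}) with $R = \lceil 2^{j/2} \rceil$ and $\delta = 2^{-j/20}$, and obtain
\[D \le 2 + \sum_j O\bigl(\min\{1,\ 2^{-j/20} + D^22^{-3j/10}\}\bigr) = O(\log D).\]
Hence $D = O(1)$.
\end{proof}

We apply this to $w = \partial\eps_0 = \partial H_0$, with all $c_i = 1$. Condition (a) is (\textbf{C}). For (b), let $z$ be the $u$-unit from (ii), and let $\theta$ be the coefficients of its $\R U$-component. Then
\[w(e + jp_z) - w(e) \equiv j\beta(\bd_i, q_z) \pmod 1.\]
By (\textbf{B}), the triple $(\beta(\bd_i, q_z))_i$ is the image of $\theta$ under a fixed linear isomorphism which takes $\Z^2$ to $\Lambda$. If $\delta \ge N^{-1/5}$ and $j \le K\delta^{-3}$, then $j/N = O(\delta)$. So these multiples of $\theta$ are $O(\delta)$-dense, which gives (b).

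Thus the differences of $\eps_0$ are $O(1)$. The same holds for its translates $\eps_q$.

\subsection{Reciprocity} \label{recip}

We optimised in the variable $p$ only. It turns out that the result is optimal in $q$ as well. Let $w^*$ be the circulation in the $q$-plane obtained by applying $\partial$ to the $[U]_v$-periodic function $q \mapsto \eps_q(0)$.

\begin{lemma} \label{rl}
The circulation $w^*$ satisfies condition \emph{(a)} of Lemma \ref{bl}, for suitable $c_j$ and $f$.
\end{lemma}

\begin{proof}
Condition (\textbf{C}) for the three cells at $Q$ determines $\nabla g_Q$ on $\Gamma_Q$. We normalise $f_Q$ to have mean zero on the vertices of $\Gamma_Q$. Keeping these values, we replace $g_Q$ by the pointwise largest function which satisfies (\textbf{C}) for the three cells. It exists because the constraints are preserved by suprema. This choice is canonical, so $f_{Q + q_z}(P + p_z) = f_Q(P)$ for all $z \in \cL$.

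Consider an edge of type $j$ from $Q$ to $Q'$, which separates $q$ and $q' = q + \bd_j$. The Voronoi edge $\xi_{Q'} - \xi_Q$ is close to $\be_j$, and it is orthogonal to $\bd_j$ in the norm $\|\cdot\|$. Hence $\lambda_Q - \lambda_{Q'} = c_j\beta(\cdot, \bd_j)$ for some $c_j = 1 + O(\eta_0)$. So the functions
\[\Delta = (g_Q - g_{Q'})/c_j, \qquad G = H_{q'} - H_q\]
have the same linear part $\beta(\cdot, \bd_j)$.

The zigzags which carry $\partial G$ belong to both $\Gamma_Q$ and $\Gamma_{Q'}$. They cut the plane into bands, and $G$ is constant on each band. Along these zigzags, $\nabla g_Q$ and $\nabla g_{Q'}$ both equal the average of $\partial H_q$ and $\partial H_{q'}$. So $\Delta$ is constant on each of them. By periodicity, its values on the two sides of a band are $a$ and $a + 1$, where $a - G$ is the same for all bands. We claim that $a \le \Delta \le a + 1$ throughout the band.

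Take an arc of $\Gamma_Q$ which crosses the band, and let $q''$ be the third cell at $Q$. Then $\partial(H_{q''} - H_q)$ is a unit flow along this arc, and $\nabla g_Q - \partial H_q$ is half of that flow. On the other hand, $|\nabla g_{Q'} - \partial H_q| \le 1/2$. So $\Delta$ is monotone along the arc. This proves the claim on $\Gamma_Q$, and symmetrically on $\Gamma_{Q'}$.

Inside the band, replace $g_{Q'}$ by $\max\{g_{Q'},\ g_Q - c_j(a + 1)\}$. This changes nothing on $\Gamma_{Q'}$. It preserves (\textbf{C}) for $H_q$, and off $\Gamma_{Q'}$ the three conditions at $Q'$ coincide. By the maximality of $g_{Q'}$, it changes nothing at all. So $\Delta \le a + 1$. The maximality of $g_Q$ gives $\Delta \ge a$ in the same way.

Put $\kappa = a + 1/2 - G$. By equivariance, it depends only on $j$. We have shown that $|G(p) - \Delta(P) + \kappa| \le 1/2$ whenever $P$ is a vertex of the cell $p$. With $p = 0$ and $P = \be_1$, this says that
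\[\bigl|w^* - (f_Q(\be_1) - f_{Q'}(\be_1))/c_j - (\beta(\be_1, \bd_j) - \kappa)\bigr| \le 1/2\]
on our edge. The last bracket depends only on the type. So we can take $f(Q) = -f_Q(\be_1)$, plus a function whose gradient is $c_j$ times that bracket.
\end{proof}

The mixed differences of $H_q(p)$ are integers. Hence $w^*(e' + q_z) - w^*(e') \equiv \beta(p_z, \bd_j) \pmod 1$ on edges of type $j$. Condition (b) follows as before, now from the $v$-unit in (ii). So $w^* = O(1)$ by Lemma \ref{bl}. By equivariance, all differences of $\eps_q(p)$ in $q$ are $O(1)$. This proves Proposition \ref{lp}.

\section{Disks} \label{disk}

Section \ref{smt} states the main theorem and reduces it to a construction for a single symplectic lattice. Sections \ref{glue}--\ref{jordan} build a Jordan curve out of a sequence of links. Section \ref{tilings} checks that its interior tiles in two ways.

\subsection{Statement of the Main Theorem} \label{smt}

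\begin{theorem} \label{mt}
Let $A$ be a lattice in the plane. For Haar-almost every $g \in \SL_2(\R)$, there is a closed Jordan domain, with boundary of measure zero, which tiles with both $A$ and $gA$.
\end{theorem}

Let $\eta$ be a sufficiently small absolute constant. None of the implied constants below depend on it. Write $x(z)$ and $y(z)$ for the two original coordinates of $z \in E \times E$. We call a frame $u$ $r$-\emph{deep} when
\[|x(u_i)/(\eta r) - \be_i| < \eta, \qquad |r\,y(u_i) - \be_i| < \eta \qquad \text{for all $i$},\]
and there is a $u$-unit whose projections onto $\R U$ along $\ker x$ and along $\ker y$ both have good coefficients.

\begin{proposition} \label{dp}
Suppose that $\cL$ has $r$-deep frames for arbitrarily small $r$. Then there is an $\omega$-orthogonal splitting $\cL = A' \oplus B'$ into summands of rank two, such that $x(A')$ and $x(B')$ are lattices which tile with a common disk.
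\end{proposition}

\begin{proof}[Proof of Theorem \ref{mt}, given Proposition \ref{dp}]
Identify $\Sp_4(\R)$ with the set of symplectic bases $(u_1, u_2, z_1, z_2)$, where $u_1$ and $u_2$ span an isotropic plane. The inequalities for a $1$-deep frame define a nonempty open set, and $z_1$ is a $u$-unit. For a symmetric matrix $(s_{ij})$, replacing each $z_i$ by $z_i + \sum_j s_{ij}u_j$ preserves Haar measure. It adds $(s_{11}, s_{12})$ to the coefficients of both projections of $z_1$. The good points have measure greater than $1/2$. So, by Fubini's theorem, the lattices with a $1$-deep frame have positive measure.

The space of symplectic lattices has finite measure \cite{Si}. The flow $(x, y) \mapsto (x/r, ry)$ preserves this measure and takes $r$-deep frames to $1$-deep frames. By Poincar\'e recurrence, Proposition \ref{dp} applies to a set of lattices of positive measure.

Let $\mathcal{D}$ be the set of $g \in \SL_2(\R)$ such that $\Z^2$ and $g\Z^2$ tile with a common disk. It is the projection of a Borel set of pairs consisting of a matrix and a parametrised curve, so it is measurable.

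Given a symplectic basis $(a_1, a_2; b_1, b_2)$ with $\omega(a_1, a_2) = \omega(b_1, b_2) = 1$, form the matrices $X = (x(a_1), x(a_2))$ and $Y = (x(b_2), x(b_1))$. The two coordinates of $x$ are an isotropic pair of covectors, which means that $\det X = \det Y$. The group $\Sp_4(\R)$ is transitive on independent isotropic pairs. So the map taking the basis to $X^{-1}Y$ is a submersion to $\SL_2(\R)$ wherever it is defined. If $\mathcal{D}$ were null, then only a null set of lattices would have a basis with $X^{-1}Y \in \mathcal{D}$. Hence $\mathcal{D}$ has positive measure.

Finally, $\mathcal{D}$ is invariant under $\SL_2(\Z)$ on both sides. By Moore's theorem \cite{Mo}, every noncompact closed subgroup of $\SL_2(\R)$ acts ergodically on $\SL_2(\R)/\SL_2(\Z)$. This applies to $\SL_2(\Z)$, so $\mathcal{D}$ has full measure. A linear change of coordinates replaces $\Z^2$ by $A$.
\end{proof}

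\subsection{Gluing the Links} \label{glue}

We turn to Proposition \ref{dp}. We choose $r_k$-deep frames $u^k$, for $k = 1, 2, \ldots$, one at a time. Each $r_{k + 1}$ is taken sufficiently small in terms of $\eta$ and of everything constructed before it.

The frames $u = u^k$ and $v = u^{k + 1}$ satisfy (i) of Proposition \ref{lp} with $N = \eta r_k/r_{k + 1}$ and with error $O(\eta)$. They also satisfy (ii). Indeed, the $\R V$-component of a $u$-unit has coefficients $O(1/N)$. Comparing $x$-coordinates, we see that its projections onto $\R U$ along $\R V$ and along $\ker x$ have coefficients which differ by $O(r_{k + 1}/(r_kN))$. For a $v$-unit we compare $y$-coordinates instead.

Let the $k$-th link be the one given by Proposition \ref{lp}. In its coordinates,
\[x = M_kq + M'_kp, \qquad M_k = r_{k + 1}(\mathrm{Id} + O(\eta)), \qquad M'_k = O(\eta r_{k + 1}/N). \tag{\textbf{X}}\]
This follows by evaluating $x$ on the two frames. So $x$ maps the arcs with $p$ fixed to sets of diameter $O(\eta r_k)$, and the arcs with $q$ fixed to sets of diameter $O(\eta r_{k + 1})$.

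Modulo $\cL$, both the $(k - 1)$-st link and the $k$-th link consist of three cylinders with cores $u^k_i$, glued along two theta graphs. Choose an orientation-preserving homeomorphism between them which respects this structure and the oriented cores. It induces a symplectic automorphism of $\cL$ which fixes each $u^k_i$. Every such automorphism has the form
\[z \mapsto z + \sum_i n_i\,\omega(z, u^k_i)\,u^k_i, \qquad n_i \in \Z.\]
We can therefore make it the identity by Dehn twists inside the cylinders. Then the homeomorphism lifts to an $\cL$-equivariant one between the links.

In this way, we identify all links with a single surface $\Sigma$. We call the $u^k$-strips the strips of \emph{level} $k$. Let $\pi_k : \Sigma \to E$ be the map $x$ of the $k$-th link, plus a constant. For $k \ge 2$, we choose the constant so that $\pi_k = \pi_{k - 1}$ at one point where three strips of level $k$ meet.

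\begin{lemma} \label{gl}
Let $k \ge 2$. On the intersection of any two strips of level $k$ and of different types, $|\pi_k - \pi_{k - 1}| = O(\eta r_k)$.
\end{lemma}

\begin{proof}
Let $Z$ be a strip of level $k$ and type $i$. Both of its images are invariant under translation by $x(u^k_i)$. Under both maps, the arcs on its boundary have diameter $O(\eta r_k)$. Crossing the strip changes $\pi_k$ by $O(\eta r_k)$, and it changes $\pi_{k - 1}$ by $\pm r_k(\be_i + O(\eta))$. So each image lies within $O(\eta r_k)$ of a line parallel to $x(u^k_i)$.

For the three strips through our chosen point, one line serves for both images. The maps are equivariant and $\cL$ is transitive on the strips of each type, so this holds for every strip. Lines of different types cross at an angle close to $60^\circ$. Both images of the intersection therefore lie within $O(\eta r_k)$ of the crossing point.
\end{proof}

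\subsection{Routes} \label{route}

A \emph{route} of level $k$ is a closed path in $\Sigma$ whose parameter circle is divided into closed intervals, called \emph{steps}. Each step stays in one strip of level $k$ and goes from one side of it to the other. The strips of consecutive steps have different types.

We construct homotopic routes $\gamma_k$ of all levels. We put $c_1 = \pi_1 \circ \gamma_1$, and $c_k = \pi_{k - 1} \circ \gamma_k$ for $k \ge 2$. These curves will have the following property:
\[\text{On a step of type $i$, the curve $c_k$ is within $O(\eta r_k)$ of a uniform motion by $\pm r_k\be_i$.} \tag{\textbf{R}}\]

We begin with $\gamma_1$. Thicken the theta graph $\cH/\Lambda$ to a one-holed torus $F$, and double $F$ along its boundary. The cross-cuts of the three ribbons double to three closed curves. Identify the double with $\Sigma/\cL$ so that these are the cores of level $1$.

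The boundary of $F$ crosses the cores in the order $1, 2, 3, 1, 2, 3$, in alternating directions. Between two crossings, it is a simple arc joining different boundary components of a pair of pants. After an isotopy, it passes directly from each cylinder to the next. It separates the surface into two one-holed tori, and $[\cdot]_{u^1}$ maps the homology of each of them isomorphically onto $\Lambda$.

Apply $n$ Dehn twists of the same handedness in each cylinder, where $n$ is very large. The resulting curve is null-homologous, so it lifts to a route $\gamma_1$ with six steps. Let $A'$ and $B'$ be the homology groups of its two sides. They form an orthogonal splitting of $\cL$.

Up to errors bounded independently of $n$, the steps of $c_1$ are uniform motions by $\pm n\,x(u^1_i)$, with alternating signs. We replace $r_1$ by the larger number $n\eta r_1$, which preserves all bounds of the form $O(\eta r_1)$. Then (\textbf{R}) holds, and $c_1$ is within $O(\eta r_1)$ of a regular hexagon. The twists add $\pm n\sum_i \omega(z, u^1_i)u^1_i$ to a class $z$. So on each of $A'$ and $B'$, the map $x/r_1$ is within $O(\eta)$ of $\pm[\cdot]_{u^1}$. In particular, $x(A')$ and $x(B')$ are lattices.

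Now suppose that $\gamma_k$ is given. In the coordinates of the $k$-th link, its $j$-th strip is $e_j \times W_j$, where the edge $e_j$ is traversed from $P_{j - 1}$ to $P_j$. The zigzags $W_j$ and $W_{j + 1}$ belong to different families of the net over $P_j$. So they meet in one arc $I_j$.

The $j$-th step ends in $\{P_j\} \times I_j$. The $\pi_k$-image of this set lies within $O(\eta r_k)$ of the end of the $j$-th step of $c_k$; for $k \ge 2$, this uses Lemma \ref{gl}. By (\textbf{R}), there are therefore at least two arcs of $W_j$ between $I_{j - 1}$ and $I_j$. Let $Q_j$ be the first point of $I_j$ which we reach when we travel along $W_j$ from $I_{j - 1}$.

We replace the $j$-th step by the following \emph{passage}. Cross the strip from $(P_{j - 1}, Q_{j - 1})$ to $(P_j, Q_{j - 1})$, and then follow $\{P_j\} \times W_j$ to $(P_j, Q_j)$. The passages form a closed path $\gamma_{k + 1}$. It is homotopic to $\gamma_k$, since the strips are simply connected and the arcs $I_j$ are connected. The $q$-projection of the $j$-th passage meets $W_{j + 1}$ only at $Q_j$. Hence:
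\[\text{Two consecutive passages project to a simple path in the honeycomb of the $q$-plane.} \tag{\textbf{S}}\]

Let each edge of the $q$-projection be one step of $\gamma_{k + 1}$, with each initial crossing included in the step which follows it. Every such step crosses a strip of level $k + 1$. By (\textbf{S}), consecutive steps have different types. So $\gamma_{k + 1}$ is a route. By (\textbf{X}), we can parametrise each step so that (\textbf{R}) holds, with an implied constant independent of $k$.

Within each passage, we give equal time to all arcs of $W_j$. Then the longest step is at most half as long as before. Under $\pi_k$, each arc has diameter $O(\eta r_k)$, and any two consecutive arcs advance by the same vector $\pm x(u^k_i)$. So the image of the passage is within $O(\eta r_k)$ of a uniform motion between its ends. Comparing with (\textbf{R}), we get
\[|c_{k + 1} - c_k| = O(\eta r_k).\]

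\subsection{The Limit Curve} \label{jordan}

The curves $c_k$ converge uniformly to a closed curve $c$, with $|c - c_k| = O(\eta r_k)$.

\begin{lemma} \label{jl}
The curve $c$ is a Jordan curve of measure zero.
\end{lemma}

\begin{proof}
Let $s \neq t$ be parameters. The steps shrink to zero length. So there is a least $k$ such that $s$ and $t$ do not lie in equal or consecutive steps of level $k$. We claim that
\[|c_k(s) - c_k(t)| \ge (|\be_1| - O(\eta))r_k.\]
For $k = 1$, the two points are near nonadjacent sides of a regular hexagon. For $k \ge 2$, both parameters lie within two consecutive passages. By (\textbf{S}), their $q$-coordinates lie on vertex-disjoint edges of $\cH$, and so are at least $|\be_1|$ apart. Their $p$-coordinates differ by $O(1)$. The claim now follows from (\textbf{X}). Since $\eta$ is small, $c(s) \neq c(t)$.

Let $m_k$ be the number of steps of level $k$. Apart from its initial crossing, the image of a passage is a simple path in a honeycomb of mesh comparable to $r_{k + 1}$. It lies in a rectangle with sides $O(r_k)$ and $O(\eta r_k)$. So $m_{k + 1}r_{k + 1}^2 = O(\eta)\,m_kr_k^2$, and hence $m_kr_k^2 \to 0$. The curve $c$ is covered by $m_k$ balls of radius $O(r_k)$, so it has measure zero.
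\end{proof}

\subsection{The Two Tilings} \label{tilings}

Let $T$ be the disk bounded by $c$. We show that it tiles with $x(A')$. The argument for $x(B')$ is the same.

The one-holed torus with homology $A'$ lifts in $\Sigma$ to a plane with holes, bounded by the curves $\gamma_1 + a$ for $a \in A'$. Use the coordinates of the $k$-th link, and consider the map $M_kq$ on this surface. Its image lies in the graph $M_k\cH$, and it turns translation by $a$ into translation by $a^{(k)} = M_kq_a$.

By (\textbf{X}), we have $x(a) - a^{(k)} = M'_kp_a$. The $p$-projection of $\gamma_{k + 1}$ has diameter at most $m_k$. For $k \ge 2$, both $p_a$ and $m_k$ are known before $r_{k + 1}$ is chosen. So we may assume that $a^{(k)} \to x(a)$ for all $a$, and that suitable translates $c'_k$ of the curves $M_kq(\gamma_{k + 1})$ converge uniformly to $c$.

Fill the holes with disks, and extend the map equivariantly over them. For large $k$, the vectors $a^{(k)}$ form a lattice. Then the extended map is at bounded distance from a linear isomorphism, so it has degree $\pm 1$. A point off the graph has preimages only in the added disks. Since $\gamma_{k + 1}$ is homotopic to $\gamma_1$ in $\Sigma$, it follows that
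\[\sum_{a \in A'} \wind(\xi, c'_k + a^{(k)}) = \pm 1\]
for a dense set of points $\xi$.

Let $\xi$ lie on none of the curves $c + x(a)$. Approximate it by points of these dense sets and let $k \to \infty$. Only boundedly many terms can be nonzero, so
\[\sum_{a \in A'} \wind(\xi, c + x(a)) = \pm 1.\]
Since $c$ is a Jordan curve, $\xi$ lies inside exactly one translate of $T$. Such points $\xi$ are dense. So the translates have disjoint interiors, and their union, which is closed, is the whole plane. This proves Proposition \ref{dp}, and with it Theorem \ref{mt}.

\section{Further Work} \label{further}

Two questions are left open by our arguments.

\subsection{Every Pair of Lattices}

Theorem \ref{ht} covers every commensurable pair of equal covolume, and Theorem \ref{mt} covers almost every pair. We know of no exception.

\begin{conjecture}
Any two lattices of the same covolume in the plane tile with a common disk.
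\end{conjecture}

Our proof does not give this. Deep frames keep the successive scales of the boundary apart, which is what prevents the limit curve from touching itself. A symplectic lattice whose orbit under the diagonal flow is bounded need not have any deep frames.

\subsection{Every Double Tile}

Theorem \ref{ht} produces one polyhex for each pair of sublattices, but it does not list all of them. So the explicit description of all polygonal double tiles asked for in \cite{B} remains open. Any such description will have to produce every pair of sublattices of equal index in $\Lambda$.

\end{document}
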